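\documentclass[12pt,reqno,oneside]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{fge}{Free Genus Estimate}
\newtheorem*{bie}{Braid Index Estimate}
\newtheorem*{wge}{Wrapping Genera Estimate}
\newtheorem*{cne}{Crossing Number Estimate}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{definitions}{Definitions}
\newtheorem*{remarks}{Remarks}
\newtheorem*{hist}{Historical note}

\newcommand\MN{\mathscr{MN}}
\newcommand\Bd{\partial}
\newcommand\Int{\operatorname{Int}}
\newcommand\brin{\operatorname{brin}}
\newcommand\gf{g_{\mathrm f}}
\newcommand\bfr{b_{\mathrm f}}
\newcommand\gwr{g_{\mathrm{wr}}}
\newcommand\gwl{g_{\mathrm w\ell}}

\begin{document}

\title[Bands and the Morse--Novikov number]
{Morse maps from the bands of a Seifert surface,\\
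and the estimates of Hirasawa and Rudolph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirasawa and Rudolph proved that a free Seifert surface $S$ is the
small page of a free Morse map $S^3\setminus\Bd S\to S^1$ with
$2b_1(S)$ critical points. We prove this by pointing to the handles:
the $1$--handles are those of the handlebody exterior to $S$, and the
$2$--handles are the bands of $S$, thickened. The same observation
yields their bounds for the Morse--Novikov number of a doubled knot
(by braid index, wrapping genera, and crossing number).
\end{abstract}

\maketitle

\section{Introduction; statement of results}

The Morse--Novikov number $\MN(L)$ of an oriented link $L\subset S^3$,
introduced in \cite{PRW}, counts the critical points that cannot be
avoided in an attempt to fiber $S^3\setminus L$ over the circle.
Hirasawa \& Rudolph \cite{HR} bounded it from above by several
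classical invariants. Their main theorem is the following (the terms
are recalled in Section~\ref{prelim}).

\begin{thm*}
Every free Seifert surface $S$ is a small page of a free, moderate,
self-indexed Morse map for $\Bd S$ having exactly $2b_1(S)$ critical
points.
\end{thm*}

Write $\bfr(L)$ for the least first Betti number of a free Seifert
surface for a link $L$, and $\gf(K):=\bfr(K)/2$ for the free genus of a
knot $K$.

\begin{fge}
$\MN(L)\le2\bfr(L)$ and $\MN(K)\le4\gf(K)$.
\end{fge}

The proof in \cite{HR} depends on Murasugi sums of Morse maps, on an
operation of cutting and a way to undo it, and on Waldhausen's
classification of the Heegaard splittings of $S^3$. Two other
approaches have appeared since. Pajitnov \cite{Paj} perturbed a
real-valued Morse function to show that $\MN(L)$ is at most twice the
tunnel number of $L$, and Baker \& Manjarrez-Guti\'errez \cite{BM1}
reproved this with Heegaard splittings of sutured manifolds. That
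inequality leads to the numerical estimate, but does not prescribe a
page. Closest to the present paper is the work of
Manjarrez-Guti\'errez, N\'u\~nez \& Ram\'\i rez-Losada \cite{MNR}.
They obtain handle decompositions based on a given free surface by
drilling arcs out of its exterior, and identify what is left by means
of Whitehead diagrams and primitive elements of free groups.

In the proof given here nothing has to be identified, and no handle is
slid or cancelled. Let $n:=b_1(S)$. The exterior of $S$ is a ball with
$n$ $1$--handles, and $S$ is a disk with $n$ bands. In a collar of $S$,
each band times an interval is a $2$--handle. These $2n$ handles are
the critical points of the Theorem.

Section~\ref{prelim} fixes terminology and recalls the passage from
handles to Morse maps. Section~\ref{free} proves the Theorem.
Section~\ref{doubles} applies the same argument to the $m$-twisted,
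$\pm$-clasped Whitehead double $D(K,m,\pm)$ of a knot $K$. This
recovers the other three estimates of \cite{HR}, the first and last
with something to spare.

\begin{bie}
$\MN(D(K,m,\pm))\le2\brin(K)\le4\brin(K)-2$.
\end{bie}
\begin{wge}
$\MN(D(K,m,\pm))\le2(\gwl(K)+1)\le2(\gwr(K)+1)$.
\end{wge}
\begin{cne}
$\MN(D(K,m,\pm))\le2(c(K)+1)<2(c(K)+2)$.
\end{cne}

\section{Preliminaries on Morse maps and handles}\label{prelim}

Everything is smooth, with corners rounded as needed. Surfaces are
compact and oriented. The \emph{exterior} $E(X)$ of $X\subset S^3$ is
the closure of the complement of a regular neighborhood of $X$. A
Seifert surface $S$ has a regular neighborhood $S\times[-1,1]$, and we
call $S\times\{\pm1\}\subset\Bd E(S)$ the two \emph{sides} of $S$. The
surface $S$ is \emph{free} if it is connected and $E(S)$ is a
handlebody (equivalently, $\pi_1(E(S))$ is free; see
\cite[Ch.~5]{Hem}). This handlebody has genus $b_1(S)$, since its
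boundary is the double of $S$.

\begin{definitions}
A \emph{Morse map} for $L$ is a map $f\colon S^3\setminus L\to S^1$
which represents the class dual to a Seifert surface, has only
non-degenerate critical points, and is given by $(x,z)\mapsto z/|z|$
in some tubular neighborhood $L\times D^2$ of $L$. The least number of
critical points of such a map is $\MN(L)$. The \emph{pages} of $f$ are
the sets $L\cup f^{-1}(e^{i\theta})$; those over regular values are
\emph{smooth}. Following \cite{HR}, call $f$
\begin{enumerate}
\item[(a)] \emph{moderate} if all critical points have index $1$ or $2$;
\item[(b)] \emph{self-indexed} if two critical points have the same
value exactly when they have the same index;
\item[(c)] \emph{free} if all pages are connected and all smooth pages
are free.
\end{enumerate}
The smooth pages of a moderate self-indexed map with the greatest
(resp., least) Euler characteristic are \emph{small} (resp.,
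\emph{large}).
\end{definitions}

\begin{definition}
Let $W$ be a compact $3$--manifold and $R\subset\Bd W$ a surface. The
pair $(W,R)$ has \emph{type} $(p,q)$ if $W$ can be built from a product
$R\times[0,1]$, where $R=R\times\{0\}$, by attaching $p$ $1$--handles
and then $q$ $2$--handles, all disjoint from $R$.
\end{definition}

Gluing a collar $R\times[0,1]$ to a $3$--manifold along a surface $R$
in its boundary does not change the manifold. Consequently:
\begin{equation}\tag{$*$}\label{glue}
\parbox{0.82\textwidth}{if $(W,R)$ has type $(p,q)$, then gluing $W$ to
another $3$--manifold along $R$ amounts to attaching $p$ $1$--handles
and then $q$ $2$--handles to that manifold, near $R$.}
\end{equation}

We use the textbook correspondence between handles and critical points
\cite[\S3]{Mil}, in the following form. Suppose $W$ is built from
$R\times[0,1]$ by attaching $1$--handles and then $2$--handles, away
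from $R\times\{0\}$ and $\Bd R\times[0,1]$. Then there is a Morse
function $W\to[0,1]$ which is the projection near $\Bd R\times[0,1]$,
has $R\times\{0\}$ and the remainder of $\Bd W$ as its regular levels
$0$ and $1$, and has one critical point of index $j$, at level $j/3$,
for each $j$--handle, and no others. The next lemma merely restates
this for maps to the circle; compare \cite{Goda,PRW}.

\begin{lem}\label{dictionary}
Let $R$ be a side of a connected Seifert surface $S$ for $L$. If
$(E(S),R)$ has type $(p,p)$, then $S$ is a small page of a moderate
self-indexed Morse map $f$ for $L$ with exactly $2p$ critical points.
If $S$ is free, so is $f$.
\end{lem}

\begin{proof}
Choose a tube $T=L\times D^2$ with $S\cap T=L\times[0,1]$. Cutting
$S^3\setminus\Int T$ along $S$ gives a copy of $E(S)$, bounded by the
two sides of $S$ and the annuli $L\times[0,2\pi]$. Push the attaching
regions of the handles off $\Bd R\times[0,1]$. By uniqueness of
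collars, we may identify $\Bd R\times[0,1]$ with those annuli. We thus
get a Morse function $\varphi\colon E(S)\to[0,2\pi]$ whose extreme
levels are the sides of $S$. We may take it to be the angular
coordinate near $\Bd T$ and, up to a constant, a fixed bicollar
coordinate of $S$ near each side. Then $e^{i\varphi}$ is smooth across
$S$ and extends radially over $T\setminus L$. It has $S$ as a smooth
page, so either it or its conjugate is a moderate self-indexed Morse
map $f$ for $L$, with $2p$ critical points.

Each smooth page is isotopic to $S$ or to the page $F$ at angle $\pi$,
which is $S$ with $p$ tubes added. So $S$ is small and $F$ is connected.
The singular pages are quotients of $F$, so they too are connected.
Finally, read outward from $S$ in both directions, $E(F)$ is the
handlebody $S\times[-1,1]$ with $p$ $1$--handles attached to each side.
Hence $F$ is free.
\end{proof}

\section{Bands and free Seifert surfaces}\label{free}

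A \emph{band} attached to a surface $R_0$ is a rectangle
$\beta=I\times J$ with $\beta\cap R_0=\Bd I\times J\subset\Bd R_0$,
where $I$ and $J$ are closed intervals.

\begin{lem}\label{bands}
Let $R\subset\Bd W$ be obtained from $R_0$ by attaching disjoint bands
$\beta_1,\dots,\beta_k$. If $(W,R_0)$ has type $(p,q)$, then $(W,R)$
has type $(p,q+k)$.
\end{lem}

\begin{proof}
Glue a collar $R\times[0,2]$ to $W$, identifying $R\times\{2\}$ with
$R$, and call the result $W'$. Then $(W',R\times\{0\})\cong(W,R)$.
Assemble $W'$ in three steps:
\[
W'=\bigl(R\times[0,1]\bigr)\ \cup\
\bigl((R_0\times[1,2])\cup W\bigr)\ \cup\
\bigcup_{s=1}^k\bigl(\beta_s\times[1,2]\bigr).
\]
The second piece is a copy of $W$, glued to the first along $R_0$. By
\eqref{glue}, it contributes $p$ $1$--handles and $q$ $2$--handles. If
$\beta_s=I\times J$, then the box $\beta_s\times[1,2]$ meets the first
two pieces in its bottom, its top, and its two ends. That is, the box
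is $(I\times[1,2])\times J$, attached along $\Bd(I\times[1,2])\times J$.
It is a $2$--handle.
\end{proof}

\begin{thm}\label{main}
Every free Seifert surface $S$ is a small page of a free, moderate,
self-indexed Morse map for $\Bd S$ having exactly $2b_1(S)$ critical
points.
\end{thm}

\begin{proof}
Let $n:=b_1(S)$. A side $R$ of $S$ is a disk $R_0$ with $n$ bands. The
exterior $E(S)$ is a ball with $n$ $1$--handles, and after an isotopy
these miss the disk $R_0$. So $(E(S),R_0)$ has type $(n,0)$. By
Lemma~\ref{bands}, $(E(S),R)$ has type $(n,n)$, and
Lemma~\ref{dictionary} applies.
\end{proof}

Choosing $S$ with $b_1(S)$ least, we obtain the first estimate.

\begin{fge}
Every link $L$ satisfies $\MN(L)\le2\bfr(L)$, and every knot $K$
satisfies $\MN(K)\le4\gf(K)$.\qed
\end{fge}

\begin{remarks}
(1) The large page can be seen directly. It is the connected sum, along
the tube $\Bd R_0\times[1,2]$, of a parallel copy of $S$ and the
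Heegaard surface $\Bd E(S)$.
(2) The constant $4$ is best possible: by \cite{MNR}, there are knots
of free genus one whose circular handle decompositions all need two
$1$--handles and two $2$--handles.
\end{remarks}

\begin{hist}
Theorem~\ref{main} was first stated by Rudolph \cite{Rud}, whose
argument was replaced by that of \cite{HR}. The device behind
Lemma~\ref{bands}, in which a handle of a submanifold gives an ambient
handle of index one higher, is classical. It occurs in handle
decompositions of complements \cite[\S6.2]{GS}, and the decomposition
of $W'$ is akin to amalgamation of Heegaard splittings \cite{Sch}. What
is offered here is the observation that this device alone proves the
theorem.
\end{hist}

\section{Bands and doubled knots}\label{doubles}

The \emph{tunnel number} $t(K)$ of a knot $K$ is the least $t$ such
that $E(K)$ is a handlebody of genus $t+1$ with $t$ $2$--handles
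attached. Since all disks in $\Bd E(K)$ are isotopic, $(E(K),\Delta)$
has type $(t(K)+1,t(K))$ for every disk $\Delta\subset\Bd E(K)$.

The double $D(K,m,\pm)$ is the boundary of the plumbing $S=A\cup H$ of
an $m$-twisted annulus $A$ with core $K$ and a Hopf annulus $H$. Thus a
sphere $\Sigma$ divides $S^3$ into balls $B_A\supset A$ and
$B_H\supset H$, each annulus meets $\Sigma$ in the square $P:=A\cap H$,
and the closure of $A\setminus P$ is a band attached to $H$.

\begin{thm}\label{double}
For every knot $K$ and integer $m$, $\MN(D(K,m,\pm))\le2(t(K)+1)$.
\end{thm}

\begin{proof}
Let $t:=t(K)$. Choose a regular neighborhood of $S$ which meets
$\Sigma$ in a disk about $P$. The complementary disk
$\Delta\subset\Sigma$ cuts $E(S)$ into $W_A\subset B_A$ and
$W_H\subset B_H$. Each of the two balls collapses to $P$, so $W_A$ is
an exterior of $A$ and $W_H$ is an exterior of $H$. Thus
$W_A\cong E(K)$, and $W_H$ is a solid torus.

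Let $R$ be the side of $S$ which lies in $B_H$ over $P$, and let
$R_0\subset R$ be the copy of $H$, so that
$R_0\subset\Bd W_H\setminus\Delta$. The core of $R_0$ has linking number
$\pm1$ with the unknotted core of $H$, and so is a longitude of $W_H$.
Hence $W_H$ is a product $R_0\times[0,1]$. By \eqref{glue}, applied to
$(W_A,\Delta)$, the pair $(E(S),R_0)$ has type $(t+1,t)$. As $R$ is
$R_0$ with one band, Lemma~\ref{bands} shows that $(E(S),R)$ has type
$(t+1,t+1)$. Now apply Lemma~\ref{dictionary}.
\end{proof}

It remains to compare $t(K)$ with the invariants used in \cite{HR}.
Let $o_0$ be the standard fibration for the unknot $O$, and let $o_g$
($g\ge1$) be the standard Morse map for $O$ with $2g$ critical points,
as defined in \cite{HR}. All that matters here is that $o_g$ is
moderate and self-indexed, with a disk as small page. A \emph{closed
$b$-string $o_g$-braid} is a link which misses $O$ and the critical
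points, and crosses each page transversely and positively in $b$
points. The \emph{braid index} $\brin(K)$ is the least $b$ for which
$K$ is isotopic to such a braid with $g=0$. The \emph{layered wrapping
genus} $\gwl(K)$ is the least $g$ for which $K$ is isotopic to such a
braid with $b=1$. The \emph{wrapping genus} $\gwr(K)$ is the least genus
of a Heegaard surface of $S^3$ containing $K$, and $c(K)$ is the
crossing number.

\begin{lem}\label{compare}
Let $K$ be a knot.
\begin{enumerate}
\item If $K$ is a closed $b$-string $o_g$-braid, then $t(K)\le g+b-1$.
\item $t(K)\le c(K)$.
\item $\gwl(K)\le\gwr(K)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $B$ be the ball formed by a thin tube about $O$ and a thin
layer of small pages; it meets $K$ in $b$ parallel unknotted arcs.
Outside $B$, the map $o_g$ lifts to a real Morse function. Choose a
gradient-like field tangent to $K$ and to the boundary of the tube,
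and remove thin flow tubes about the $b$ arcs of $K\setminus\Int B$.
This exhibits $E(K)\setminus\Int B$ as $Q\times[0,1]$ with $g$
$1$--handles and $g$ $2$--handles, where $Q$ is a disk with $b$ holes.
It is therefore a handlebody of genus $g+b$ with $g$ $2$--handles.
Attach $b-1$ more $2$--handles, whose cores are disks in $B$ separating
the arcs of $K\cap B$. The rest of $E(K)$ consists of $b$ balls, each
with an unknotted arc drilled out. These are collars on the annuli
along which they are attached, so adding them changes nothing.

(2) Take a diagram with $c=c(K)$ crossings, and join the two strands at
each crossing by a vertical arc. The resulting graph has the same
exterior as the underlying planar graph of the diagram. That exterior
is two balls joined by one $1$--handle for each of the $c+2$ regions, a
handlebody of genus $c+1$. Filling in the vertical arcs attaches $c$
$2$--handles and gives $E(K)$.

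(3) Let $g:=\gwr(K)$, and let $D$ and $F$ be distinct small and large
pages of $o_g$. On each side, $D\cup F$ bounds a ball with $g$
$1$--handles, so it is a Heegaard surface of genus $g$. Any two such
surfaces in $S^3$ are isotopic \cite{Wal}. Since $D$ is a disk, we may
therefore suppose that $K\subset\Int F$, and further that $K$ meets the
tube $T=O\times D^2$ in a single point $x\in\Bd T$.

Outside $\Int T$, give the pages near $F$ a product structure in which
the second coordinate is the angle and
$\sigma:=\{x\}\times[-\varepsilon,\varepsilon]$ is an arc of a meridian
$\mu$ of $T$. Within the annulus $K\times[-2\varepsilon,2\varepsilon]$,
the knot $K$ is isotopic to $\alpha\cup\sigma$, where $\alpha$ runs once
around, strictly ascending from $(x,-\varepsilon)$ to
$(x,\varepsilon)$. The meridional disk bounded by $\mu$ meets this knot
only in $\sigma$. Push $\sigma$ across it to the other arc of $\mu$,
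which ascends from angle $\varepsilon$ to angle $2\pi-\varepsilon$.
With its two corners rounded, the result is a closed $1$-string
$o_g$-braid.
\end{proof}

\begin{proof}[Proof of the three estimates for doubles]
Lemma~\ref{compare} gives
\[
t(K)+1\le\brin(K),\qquad t(K)\le\gwl(K)\le\gwr(K),\qquad t(K)\le c(K).
\]
Substitute these in Theorem~\ref{double}, and note that
$\brin(K)\ge1$.
\end{proof}

\begin{hist}
No novelty is claimed for the inequality of Theorem~\ref{double}, which
can also be deduced from \cite{Paj}. It is an equality for suitable
doubles of torus knots \cite{BM2}. Parts (1) and (2) of
Lemma~\ref{compare} are versions of familiar bounds on tunnel number.
Part (3), and the idea of tilting a knot off a page to prove it, come
from \cite{HR}. That comparison, which does not involve $\MN$, is our
only use of Waldhausen's theorem.
\end{hist}

\end{document}
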